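\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\cl}{\underline c}
\newcommand{\ch}{\bar c}
\newcommand{\zl}{\underline z}
\newcommand{\zh}{\bar z}

\title{Optimal Unemployment Insurance with Hidden Savings\\ Is a Convex Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An insurer wants an unemployed worker to search with a given intensity but observes neither his effort nor his savings. The worker can save today and shirk tomorrow, so the first-order approach can fail. Kocherlakota (2004) solved this problem for a linear search cost and left open how to characterize or compute the optimum otherwise. I show that the full problem, with all joint deviations included, is a convex program in utils whenever the two-period Euler inequality is a convex constraint. This covers constant relative and constant absolute risk aversion, and every smooth convex search cost. Two answers follow. For constant or falling search targets and any strictly convex cost, optimal benefits fall strictly in every period unless they have reached subsistence. And an exactly incentive-compatible contract whose cost is within $\varepsilon$ of the minimum can be computed in time polynomial in $1/\varepsilon$ and the effective horizon.
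\end{abstract}

\section{Introduction}

An unemployment insurance agency sees whether a worker has a job. It does not see how hard he looks for one, or how much of his benefit he puts aside. If the agency could control his consumption, it would let consumption fall over the spell to encourage search (Shavell and Weiss, 1979; Hopenhayn and Nicolini, 1997). Under such a contract, however, the worker wants to save (Rogerson, 1985). Having saved, he fears unemployment less and searches less. Planning to search less, he has more reason to save. Saving and shirking can thus be profitable together although neither is profitable alone.

Kocherlakota (2004) showed that these \emph{double deviations} can invalidate the first-order approach, which replaces the worker's incentive constraints with his first-order conditions. He argued that the recursive methods that do handle them, which track a promised utility for every level of hidden wealth, are not computationally feasible. He then solved one case: with a linear search cost, consumption is constant throughout unemployment. For general search costs, two questions remained. What does the optimal contract look like? How can it be computed?

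I answer both questions in his model, with a floor and a ceiling on consumption. A principal wants an agent to find a job with a given probability in each period. The agent chooses this probability privately at a convex cost, and he can secretly save but cannot borrow. The principal minimizes the cost of delivering a promised utility.

The answers rest on a property of the consumption--saving problem. The value of an income process to a consumer who can save is concave in income. Theorem~\ref{thm:convex} shows that it is \emph{convex in the utility of income}, for all horizons and income processes, if and only if the two-period Euler inequality is a convex constraint in utils. Constant relative risk aversion (CRRA) and constant absolute risk aversion (CARA) both qualify. For these preferences, each effort plan, combined with the best saving plan for it, gives the principal one convex constraint. Her problem is therefore convex even though the agent's problem is not concave. In particular, the optimal contract is unique.

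Theorem~\ref{thm:decline} answers the first question for constant or falling search targets. Benefits never rise. They fall strictly from one period to the next unless they are already at the floor or the search cost is linear between zero and the target. Consumption jumps up upon re-employment, to a level that falls with the length of the spell. Constant benefits are thus a knife-edge case. The case is also fragile: adding a quadratic term with a small coefficient $\eta$ to a linear cost lets the principal save an amount of order $\sqrt\eta$ relative to constant benefits.

Theorem~\ref{thm:alg} answers the second question. It gives an algorithm for the infinite-horizon problem that returns a contract within $\varepsilon$ of the minimum cost. The contract deters every deviation exactly. The running time is polynomial in $1/\varepsilon$, in the effective horizon $1/(1-\beta)$, and in bounds on the primitives. For a constant target, the bound does not depend on the curvature of the search cost.

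\paragraph{Literature review.} The closest papers are Kocherlakota (2004) and Mitchell and Zhang (2010). The latter obtain a closed-form contract, with falling consumption, in a model with CARA utility. Shimer and Werning (2008) solve a model of job acceptance with saving, also under CARA. The results here require neither a linear cost nor CARA utility.

Most other work uses the first-order approach. Werning (2002) and \'Abrah\'am and Pavoni (2008) solve the relaxed problem recursively, after which incentive compatibility must be checked numerically. \'Abrah\'am, Koehne, and Pavoni (2011) give conditions for the validity of the approach with two periods. Williams (2015), Di Tella and Sannikov (2021), and Nakajima (2023) study it in continuous time. My results apply whether or not the approach is valid. Fernandes and Phelan (2000) and Doepke and Townsend (2006) develop recursive methods that respect all constraints. Applied to hidden savings, these methods have one state variable for each point of a wealth grid. My algorithm uses a wealth grid only in the agent's problem, where wealth is the single state variable.

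Several tools are borrowed. Measuring payments in utils goes back to Grossman and Hart (1983). Pricing a borrowing constraint with a multiplier process is standard (He and Pag\`es, 1993). The two curvature calculations in the proof of Theorem~\ref{thm:convex} are known in the theory of quasi-arithmetic means (Hardy, Littlewood, and P\'olya, 1952; P\'ales and Pasteczka, 2018, 2023), and I repeat them for completeness. The new observation is that together they make the dual of the saving problem jointly convex in the contract and the multipliers. The algorithm's outer loop is Polyak's (1967) subgradient method. Figalli, Kim, and McCann (2011) ask the analogous convexity question for multidimensional screening.

\section{Model}\label{sec:model}

\paragraph{Environment.} A risk-neutral principal (she) insures an agent (he) in periods $t=1,2,\dots$. Both discount by $\beta\in(0,1)$. The agent starts unemployed. In each period that he enters unemployed, he privately chooses the probability $\pi\in[0,1]$ of finding a job in that period, at utility cost $v(\pi)$. Jobs are observable and permanent. The function $v:[0,1]\to[0,\infty]$ is continuous, convex, and strictly increasing, with $v(0)=0$. It is finite and differentiable on $[0,1)$.

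Consumption is at least a subsistence level $\cl$. Utility $u:[\cl,\infty)\to\mathbb R$ is three times continuously differentiable, with $u'>0>u''$, $u''$ bounded, and $u'(\infty)=0$. Write $m:=u'$ and $\varphi:=u^{-1}$, and let $\tau:=-u'/u''$ denote risk tolerance.

\paragraph{Contracts.} The agent can secretly save at the principal's gross return $1/\beta$. He cannot borrow and has no initial wealth. Since the principal can save on his behalf, I follow the usual practice of recommending zero savings. A contract specifies a \emph{benefit} $c_t$ if the agent is still unemployed after searching in period $t$, and permanent consumption $e_t$ if he finds a job in period $t$. Both lie in $[\cl,\ch]$ for a ceiling $\ch<\infty$. Write $\zl:=u(\cl)$ and $\zh:=u(\ch)$.

\paragraph{Agent strategy and payoffs.} A strategy consists of an \emph{effort plan} $\pi=(\pi_t)$ and a \emph{wealth plan} $a=(a_t)$, where $a_t\ge0$ is wealth upon entering period $t$ unemployed and $a_1=0$. While unemployed, the agent consumes $x_t:=c_t+a_t-\beta a_{t+1}$, which must be at least $\cl$. Once employed, he optimally consumes the annuity value of his wealth on top of $e_t$. With $P_t(\pi):=\prod_{j<t}(1-\pi_j)$, his payoff is
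\[
U(\pi,a):=\sum_{t}\beta^{t-1}P_t(\pi)\Big[\pi_t\,\frac{u(e_t+(1-\beta)a_t)}{1-\beta}+(1-\pi_t)u(x_t)-v(\pi_t)\Big].
\]

\paragraph{Principal's problem.} The principal has a \emph{target} effort plan $p=(p_t)$, with $0<\inf_tp_t\le\sup_tp_t<1$, and has promised the agent utility $U_0$. She solves
\begin{equation}\label{eq:problem}
\begin{aligned}
\min_{(c_t,e_t)}\ &\sum_t\beta^{t-1}P_t(p)\Big[\frac{p_te_t}{1-\beta}+(1-p_t)c_t\Big]\\
\text{s.t. }&\text{(PK) }U(p,0)=U_0,\qquad\text{(IC) }U(p,0)\ge U(\pi,a)\text{ for all }(\pi,a).
\end{aligned}
\end{equation}
A contract is \emph{feasible} if it satisfies (PK) and (IC).

\subsection{Which Deviations Matter?}

Deviations in effort alone determine $e_t$ from the benefits. Let $z_t:=u(c_t)$, and define
\begin{align*}
D_t(\pi)&:=v(\pi)-v(p_t)-v'(p_t)(\pi-p_t)\ge0, & d_t&:=D_t(0),\\
w_t(z)&:=(1-\beta)\sum_{j\ge0}\beta^jz_{t+j}, & k_t&:=(1-\beta)\Big[v'(p_t)+\sum_{j\ge1}\beta^jd_{t+j}\Big]>0,
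\end{align*}
and $w:=(1-\beta)(U_0-\sum_t\beta^{t-1}d_t)$. Note that $d_t=0$ if and only if $v$ is linear on $[0,p_t]$. For an effort plan $\pi$, let
\[
L_\pi:=\sum_t\beta^{t-1}P_t(\pi)D_t(\pi_t),\qquad S_\pi:=\sup_a\,[U(\pi,a)-U(\pi,0)],
\]
where effort costs, which cancel, are omitted from $S_\pi$. The first number is the agent's loss from distorting effort. The second is the value to him of being able to save.

\begin{lemma}\label{lem:reduce}
A contract is feasible if and only if
\begin{equation}\label{eq:e}
u(e_t)=w_t(z)+k_t\quad\text{for all }t,
\end{equation}
$w_1(z)=w$, and $S_\pi\le L_\pi$ for every effort plan $\pi$.
\end{lemma}

\emph{Proof.} See Appendix~\ref{app:reduce}.

\medskip

I therefore identify a contract with a point of the convex set
\[
Z:=\{z:\ w_1(z)=w,\ \text{ and }\ \zl\le z_t\le\zh,\ \ w_t(z)+k_t\le\zh\ \text{ for all }t\},
\]
with $e_t$ given by \eqref{eq:e}. Write $B(z)$ for its cost and $B^*$ for the minimum in \eqref{eq:problem}. The loss $L_\pi$ does not depend on $z$, so the difficulty lies entirely in the functions $S_\pi(z)$. The first-order approach keeps only the constraint for $\pi=p$. I maintain $\zl<w$ and $w+\sup_tk_t<\zh$, so that constant benefits lie strictly within the bounds.

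\subsection{Preferences}

Except in the equivalence part of Theorem~\ref{thm:convex}, I impose the following condition.

\begin{assumption}\label{ass}
Either $\tau$ is constant, or $\tau'>0$ and $u'/\tau'$ is a concave function of $u'$.
\end{assumption}

The assumption holds if $\tau(c)=A(c+b)^\alpha$ with $A>0$, $\cl+b>0$, and $\alpha\in[0,1]$. The case $\alpha=0$ is CARA. The case $\alpha=1$ covers CRRA and Stone--Geary utility, for which $u'/\tau'$ is linear in $u'$. For $\alpha\in(0,1)$, the function is a linear term plus a positive multiple of $-u'\log u'$.

\section{Constant Benefits}\label{sec:constant}

The benchmark is the \emph{constant-benefit contract} $z^\circ:=(w,w,\dots)$, which is Kocherlakota's solution for a linear cost. Under it, income never falls, so no effort plan makes saving worthwhile. How far the principal can move away from it depends on the \emph{curvature index}
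\[
\rho_t:=\min_{\pi\in[0,1]}\big\{\pi+\sqrt{D_t(\pi)}\big\}\in[0,1).
\]
The index is small when the agent can nearly stop searching at little loss. It is positive exactly when $d_t>0$. If $v(\pi)=\alpha\pi+\eta\pi^2$ with $\eta\le1$, then $\rho_t=p_t\sqrt\eta$.

To state quantitative results, let $M:=\sup|u''|$ and $\mu:=\min_{[\cl,\ch]}|u''|$. Fix $K\ge2$ that exceeds $\ch-\cl$, $m(\cl)$, $M$, and the reciprocals of
\[
\beta,\quad1-\beta,\quad m(\ch),\quad\mu,\quad w-\zl,\quad\zh-w-\sup_tk_t,\quad\inf_tk_t,\quad\inf_tp_t,\quad1-\sup_tp_t.
\]
A \emph{constant} is a positive number given by a fixed polynomial in $K$. The letter $C$ denotes a constant that may change from line to line.

\begin{proposition}\label{prop:constant}
For every effort plan, $S_\pi(z^\circ)=0$, so $z^\circ$ is feasible. There is a constant $C_0$ such that
\[
z^\kappa:=\big(w+\beta\kappa,\ w-(1-\beta)\kappa,\ w-(1-\beta)\kappa,\ \dots\big)
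\]
is feasible whenever $0\le\kappa\le\rho_2/C_0$.
\end{proposition}

\emph{Proof.} See Appendix~\ref{app:constant}.

\medskip

Curvature thus gives $z^\circ$ some slack. Convexity will allow the principal to pass this slack to any other contract by averaging it with $z^\circ$.

\section{Optimal Benefits}\label{sec:main}

\subsection{Illustrative Example}

Let $u=\log$, $\beta=p_t=1/2$, and $v(\pi)=\alpha\pi+\eta\pi^2$, with $\alpha$ chosen so that $k_t=\log3$. Consider the benefits $(3/2,1,1,\dots)$. By \eqref{eq:e}, $e_t=3$ for $t\ge2$. An obedient agent does not want to save: his Euler inequality holds with equality in period 1, since $\frac23=\frac12\cdot\frac13+\frac12\cdot1$, and it is slack afterward.

An agent who never searches, however, can consume $5/4$ forever. Saving gains him $2\log\frac54-\log\frac32=\log\frac{25}{24}$, while his effort distortion costs him $\eta/2$. For $\eta\le0.08$, the contract satisfies all first-order conditions and violates (IC).

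Now let benefits be $(\exp z_1,\exp z_2,\exp z_2,\dots)$. If this agent saves a fixed \emph{amount} $s>0$ in period 1 and then consumes the interest, he gains
\[
\log(\exp z_1-s)+\log(\exp z_2+s)-z_1-z_2.
\]
This is strictly concave in $z_1$, which makes the principal's problem look nonconvex. If he instead saves a fixed \emph{fraction} $f$ of his first benefit, he gains
\[
\log(1-f)+\log(\exp z_2+f\exp z_1)-z_2,
\]
which is convex in $(z_1,z_2)$. The two families describe the same deviations, so their common upper envelope is convex.

\subsection{Main Results}

The first theorem identifies when this happens in general. Take an event tree with finitely many nodes at each date and a horizon $n\le\infty$. Let $I_t\ge\cl$ be a bounded income process on it, and let $z_t=u(I_t)$. Define
\[
J(z):=\sup\ \E\sum_{t\le n}\beta^{t-1}u(x_t)\quad\text{s.t.}\quad x_t=I_t+a_t-\beta a_{t+1}\ge\cl,\quad a_{t+1}\ge0,\quad a_1=0,
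\]
where $a_{t+1}$ is chosen at date $t$.

\begin{theorem}\label{thm:convex}
The following are equivalent:
\begin{enumerate}
\item[(a)] Assumption~\ref{ass} holds;
\item[(b)] $J$ is convex in $z$ on every such tree;
\item[(c)] for every $q\in(0,1)$, the inequality $m(\varphi(z_0))\ge q\,m(\varphi(z_1))+(1-q)\,m(\varphi(z_2))$ defines a convex set of triples $(z_0,z_1,z_2)$.
\end{enumerate}
Under these conditions, every $S_\pi$ is convex on $Z$, the feasible set of \eqref{eq:problem} is convex in $z$, and there is a unique optimal contract $z^*$.
\end{theorem}

\emph{Proof.} See Appendix~\ref{app:convex}.

\medskip

Condition (c) says that the constraint imposed by the first-order approach is convex. Once it is, double deviations of any length add no nonconvexity. The next result describes the optimum.

\begin{theorem}\label{thm:decline}
Suppose that $p_t$ is nonincreasing. For every $t$, the optimal contract satisfies:
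\begin{enumerate}
\item[(i)] $e_t>c_t$;
\item[(ii)] $c_{t+1}\le c_t$, strictly if and only if $c_t>\cl$ and $v$ is not linear on $[0,p_{t+1}]$;
\item[(iii)] $e_{t+1}\le e_t$, strictly whenever $c_{t+1}<c_t$.
\end{enumerate}
\end{theorem}

\emph{Proof.} See Appendix~\ref{app:decline}.

\medskip

For a linear cost, part (ii) gives Kocherlakota's constant benefits. For any strictly convex cost, it restores the falling path found without hidden savings.

The last theorem concerns computation. An \emph{operation} is an arithmetic operation or comparison on real numbers, an evaluation of $u$, $u'$, $u^{-1}$, $v$, $v'$, $p_t$, or $k_t$, or a solution of the scalar concave problem $\max_\pi\{\pi x-v(\pi)\}$. The numbers $k_t$ have a closed form if the target is eventually constant.

\begin{theorem}\label{thm:alg}
Suppose that $\rho_t\ge\rho_0>0$ for all $t$. Given $\varepsilon\in(0,1)$, an algorithm finds a date $T$ and a contract $z\in Z$, with $z_t=w$ for $t>T$, that satisfies (PK) and (IC) exactly and has
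\[
B(z)\le B^*+\varepsilon,\qquad\sum_t\beta^{t-1}P_{t+1}(p)\,(z_t-z_t^*)^2\le C\varepsilon.
\]
The number of operations is polynomial in $K$, $1/\rho_0$, and $1/\varepsilon$. If the target is constant, the same holds without the hypothesis on $\rho_t$, and the number of operations is polynomial in $K$ and $1/\varepsilon$ alone.
\end{theorem}

\emph{Proof.} See Appendix~\ref{app:alg}.

\medskip

A positive $\rho_0$ exists whenever $v$ is not linear on $[0,\inf_tp_t]$, since $D_t(\pi)\ge d_t-v'(p_t)\pi$. Exact incentive compatibility matters here. When $v$ is nearly linear, a tiny violation of (IC) can lead the agent to stop searching altogether.

\subsection{Comparative Statics}

How much does the principal gain by letting benefits fall? The curvature index gives the exact order.

\begin{proposition}\label{prop:gain}
Suppose that the target is constant, and write $\rho$ for the common value of $\rho_t$. Then
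\[
\rho/C\ \le\ B(z^\circ)-B^*\ \le\ C\rho.
\]
\end{proposition}

\emph{Proof.} See Appendix~\ref{app:gain}.

\medskip

For $v(\pi)=\alpha\pi+\eta\pi^2$, the gain is of order $\sqrt\eta$ as $\eta\to0$. It therefore vanishes at the linear cost, but with infinite slope.

\subsection{Proof Sketch and Mechanism}

Why is the value of saving convex? Any consumption process that satisfies the Euler inequalities supplies shadow prices, and weak duality turns these into an upper bound on what saving can achieve. The best such bound is exact. Measure this process in utils, like the contract. Under Assumption~\ref{ass}, the Euler inequalities are then convex constraints, and the bound is jointly convex in the process and the contract. So if two contracts each have a bound that rules out a deviation, the average of the two processes rules it out for the average contract.

Why do benefits fall? Move some utility from period $t+1$ to period $t$, keeping the obedient agent's payoff fixed. If $c_t\le c_{t+1}$, this saves money, because it also lowers the more expensive consumption of those who find a job in $t+1$. If $c_t<c_{t+1}$, it tempts no deviator. If $c_t=c_{t+1}$, it tempts only those who nearly stop searching in $t+1$, and only to second order. Constant benefits strictly deter these deviators when $d_{t+1}>0$. A second-order step toward $z^\circ$ then restores (IC) and preserves the first-order saving.

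The algorithm alternates between solving the agent's problem on a wealth grid and moving the contract against the best deviation found. Convexity ensures that this reaches a cheap contract that is nearly incentive compatible. Averaging with $z^\circ$ then removes the remaining violation. The weight on $z^\circ$ rises slowly over time, which makes the contract finite to describe.

\section{Discussion and Extensions}\label{sec:ext}

\subsection{Discussion of Assumptions}

\paragraph{Bounds on consumption.} For a nonincreasing target, the ceiling plays no role. Theorem~\ref{thm:decline} gives $c_t<e_t\le\varphi(w+k_1)$ at every ceiling, so raising $\ch$ leaves the optimum unchanged. With CRRA utility, the floor can be any sufficiently small positive number. It enters the running time through $K$.

\paragraph{Scope.} As in Kocherlakota (2004), the target is given and the agent cannot borrow. I do not solve for the best target. With hidden borrowing, the Euler inequalities become nonlinear equalities, and the argument does not apply. Theorem~\ref{thm:alg} is a worst-case guarantee: I have not optimized the degree of the polynomial or tested the algorithm numerically.

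\subsection{Random Contracts}

A \emph{general contract} makes a public draw from a finite set in each period, after the search outcome, with probabilities that may depend on the public history. Consumption in $[\cl,\ch]$ may depend on all draws and on the whole employment history, including job tenure. The contract still recommends $p$ and zero savings.

\begin{proposition}\label{prop:random}
No general contract that satisfies (PK) and (IC) costs less than $B^*$.
\end{proposition}

\emph{Proof.} See Appendix~\ref{app:random}.

\subsection{Other Incentive Problems}

Theorem~\ref{thm:convex} is not specific to job search. Consider any dynamic problem with hidden actions, hidden information, or both, and with the same saving technology. Suppose that signals and public outcomes take finitely many values in each period, that their law does not depend on consumption or wealth, and that the utility of consumption is additively separable from other payoffs.

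Each pure plan of actions and reports then induces an event tree. The utility of income at each node is one coordinate of the contract. By Theorem~\ref{thm:convex}, the plan's payoff under optimal saving is convex in the contract, while the obedient payoff is affine. The bounded contracts that implement a given plan with zero savings therefore form a convex set in utils. This covers repeated moral hazard, disability insurance, and search targets at a corner.

\section{Conclusion}

Hidden savings make the agent's problem nonconcave, and the literature has mostly responded by seeking conditions under which his first-order conditions suffice. For standard preferences, the principal does not need such conditions, because her own problem is convex. In unemployment insurance, this yields a unique optimal contract and a polynomial-time method for approximating it with exact incentives. It also shows that, for constant or falling targets, the case for declining consumption survives hidden savings as soon as the cost of search is strictly convex.

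\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\'Abrah\'am, \'A., S. Koehne, and N. Pavoni (2011). On the first-order approach in principal--agent models with hidden borrowing and lending. \emph{Journal of Economic Theory} 146, 1331--1361.

\'Abrah\'am, \'A., and N. Pavoni (2008). Efficient allocations with moral hazard and hidden borrowing and lending: A recursive formulation. \emph{Review of Economic Dynamics} 11, 781--803.

Di Tella, S., and Y. Sannikov (2021). Optimal asset management contracts with hidden savings. \emph{Econometrica} 89, 1099--1139.

Doepke, M., and R. M. Townsend (2006). Dynamic mechanism design with hidden income and hidden actions. \emph{Journal of Economic Theory} 126, 235--285.

Fernandes, A., and C. Phelan (2000). A recursive formulation for repeated agency with history dependence. \emph{Journal of Economic Theory} 91, 223--247.

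Figalli, A., Y.-H. Kim, and R. J. McCann (2011). When is multidimensional screening a convex program? \emph{Journal of Economic Theory} 146, 454--478.

Grossman, S. J., and O. D. Hart (1983). An analysis of the principal--agent problem. \emph{Econometrica} 51, 7--45.

Hardy, G. H., J. E. Littlewood, and G. P\'olya (1952). \emph{Inequalities}, 2nd ed. Cambridge University Press.

He, H., and H. F. Pag\`es (1993). Labor income, borrowing constraints, and equilibrium asset prices. \emph{Economic Theory} 3, 663--696.

Hopenhayn, H. A., and J. P. Nicolini (1997). Optimal unemployment insurance. \emph{Journal of Political Economy} 105, 412--438.

Kocherlakota, N. R. (2004). Figuring out the impact of hidden savings on optimal unemployment insurance. \emph{Review of Economic Dynamics} 7, 541--554.

Milgrom, P., and I. Segal (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70, 583--601.

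Mitchell, M., and Y. Zhang (2010). Unemployment insurance with hidden savings. \emph{Journal of Economic Theory} 145, 2078--2107.

Nakajima, T. (2023). Principal--agent problems with hidden savings in continuous time. CIRJE Discussion Paper F-1182.

P\'ales, Zs., and P. Pasteczka (2018). On the best Hardy constant for quasi-arithmetic means and homogeneous deviation means. arXiv:1710.02060.

P\'ales, Zs., and P. Pasteczka (2023). On the Jensen convexity of quasideviation and Bajraktarevi\'c means. arXiv:2302.10061.

Polyak, B. T. (1967). A general method for solving extremal problems. \emph{Soviet Mathematics Doklady} 8, 593--597.

Rogerson, W. P. (1985). Repeated moral hazard. \emph{Econometrica} 53, 69--76.

Shavell, S., and L. Weiss (1979). The optimal payment of unemployment insurance benefits over time. \emph{Journal of Political Economy} 87, 1347--1362.

Shimer, R., and I. Werning (2008). Liquidity and insurance for the unemployed. \emph{American Economic Review} 98, 1922--1942.

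Werning, I. (2002). Optimal unemployment insurance with unobservable savings. Working paper.

Williams, N. (2015). A solvable continuous time dynamic principal--agent model. \emph{Journal of Economic Theory} 159, 989--1015.
\par}

\appendix

\section{Preliminaries}\label{app:prelim}

This appendix does not use Assumption~\ref{ass}. Extend $u$ linearly below $\cl$ with slope $\bar m:=m(\cl)$. The extension is concave, and its derivative is $M$-Lipschitz and at most $\bar m$. Let $\Delta:=(\ch-\cl)/\beta$ and $|z|_t:=\sum_{j\ge t}\beta^{j-t}|z_j|$. On $[\zl,\zh]$, both $\varphi'=1/m$ and $\varphi''=|u''|/m^3$ lie in $[1/C,C]$.

Fix $z\in Z$. Define the gain from entering a job with wealth $a$, and the flow gain from a deviation:
\begin{align*}
W_t(a)&:=[u(e_t+(1-\beta)a)-u(e_t)]/(1-\beta),\\
\gamma_t(\pi,a,a')&:=-D_t(\pi)+\pi W_t(a)+(1-\pi)[u(c_t+a-\beta a')-z_t].
\end{align*}
Let $P_{t,j}:=\prod_{t\le i<j}(1-\pi_i)$. Let $G_t(a)$ be the supremum of $\sum_{j\ge t}\beta^{j-t}P_{t,j}\gamma_j(\pi_j,a_j,a_{j+1})$ over continuation strategies that start from $a_t=a$ and respect the consumption floor. Then $G_1(0)=\sup_\pi(S_\pi-L_\pi)$.

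\medskip

(Fact 1) The functions $G_t$ satisfy
\begin{equation}\label{eq:bellman}
G_t(a)=\max_{\pi\in[0,1],\ a'\ge0}\{\gamma_t(\pi,a,a')+\beta(1-\pi)G_{t+1}(a')\}.
\end{equation}
The floor is not imposed here, but some maximizer has $a'\le a+(c_t-\cl)/\beta$ and so respects it.

\medskip

(Fact 2) Each $G_t$ is nonnegative, nondecreasing, and $\bar m$-Lipschitz, and $G_t(a)+Ma^2/2$ is convex. Moreover, $G_t(0)\le(\zh-\zl)/(1-\beta)$.

\medskip

\emph{Proof of Facts 1 and 2.} Let $\psi(a):=u(\cl+(1-\beta)a)/(1-\beta)$. Let $\mathcal G$ be the set of nonnegative, nondecreasing functions $G$ on $[0,\infty)$ for which $G-\psi$ is nonincreasing. Its members are $\bar m$-Lipschitz. For $G\in\mathcal G$, put
\[
N(a):=\sup_{a'\ge0}\{u(c_t+a-\beta a')-z_t+\beta G(a')\}.
\]
When $a'\ge\hat a:=a+(c_t-\cl)/\beta$, consumption is at most $\cl+(1-\beta)a'$. Hence $u(c_t+a-\beta a')+\beta\psi(a')$ is nonincreasing in $a'$ there, and so is the maximand. The supremum is therefore attained in $[0,\hat a]$, at a consumption $x\ge\cl+(1-\beta)a$. Using the same $a'$ at wealth $a-h\ge0$, with $h>0$, gives
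\[
N(a)-N(a-h)\le m(x)h+Mh^2/2\le\psi(a)-\psi(a-h)+Mh^2/2.
\]
Summing over finer and finer partitions shows that $N-\psi$ is nonincreasing. Clearly $N$ is nonnegative and nondecreasing, so $N\in\mathcal G$. Also $W_t\in\mathcal G$ and $D_t(p_t)=0$. The right side of \eqref{eq:bellman} therefore maps $\mathcal G$ into itself. Its output is a supremum of functions of $a$ with $M$-Lipschitz derivative, so it becomes convex upon adding $Ma^2/2$.

Iterate this map backward from $G^n_{n+1}=0$. The result $G^n_t$ is the largest sum of flow gains through period $n$, with or without the floor. Continuing afterward with target effort and zero savings adds nonnegative terms, so $G_t^n\le G_t$. Conversely, Jensen's inequality along each employment path bounds the terms after period $n$ by
\[
\beta^{n+1-t}\,[u(\ch+(1-\beta)a_{n+1})-\zl]/(1-\beta).
\]
The floor bounds $\beta^na_{n+1}$ uniformly over $n$ and over strategies, and $u(x)/x\to0$. So this expression tends to zero uniformly, and $G^n_t\to G_t$. Convergence is locally uniform because the functions are $\bar m$-Lipschitz. All the properties above pass to the limit. The same use of Jensen's inequality bounds $G_t(0)$. \hfill$\square$

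\medskip

Both facts hold, with the same proof, when the effort plan is fixed at $\pi$ and the terms $D_j$ are dropped. Denote the resulting values by $G^\pi_t$, so that $S_\pi=G_1^\pi(0)$.

For $y\in[\zl,\zh]$, define the best gain of an agent who has no wealth and receives the benefit $\varphi(y)$ in period $t$:
\begin{equation}\label{eq:H}
H_t(y,z):=\max_{a\ge0}\{u(\varphi(y)-\beta a)-y+\beta G_{t+1}(a)\}\ge0,\qquad H_t(z):=H_t(z_t,z).
\end{equation}
As in Fact 1, some maximizer has $\beta a\le\varphi(y)-\cl$. A \emph{$t$-plan} is a sequence $(\pi_j,a_j)_{j>t}$ with $0\le a_j\le(j-t)\Delta$ and a finite discounted effort loss. The set of $t$-plans does not depend on the contract. The payoff of a $t$-plan is
\[
\Phi(y,z):=u(\varphi(y)-\beta a_{t+1})-y+\sum_{j>t}\beta^{j-t}P_{t+1,j}\,\gamma_j(\pi_j,a_j,a_{j+1}),\qquad\Phi(z):=\Phi(z_t,z).
\]

(Fact 3) $H_t(y,z)$ is the maximum of $\Phi(y,z)$ over $t$-plans. For every $t$-plan, $|\partial\Phi(z)/\partial z_j|\le C\beta^{j-t}$ for $j\ge t$, and $\lambda\mapsto\Phi(z+\lambda(z'-z))$ has a $C$-Lipschitz derivative on $[0,1]$ for $z,z'\in Z$. Moreover, $|H_t(y,z)-H_t(y,z')|\le C|z-z'|_t$ and $|H_t(z)-H_t(z')|\le C|z-z'|_t$.

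To see the first claim, iterate \eqref{eq:bellman}. The remainder vanishes along any $t$-plan by Fact 2, and the maximizers in Fact 1 form a $t$-plan. For the rest, the contract enters $\Phi$ through terms $u(\varphi(\ell)+s)-\ell$, where $s$ is fixed by the plan and $\ell$ is $y$, $z_j$, or $w_j(z)+k_j$. The derivative of such a term in $\ell$ is $m(\varphi(\ell)+s)/m(\varphi(\ell))-1$. It is bounded by $C$ and $C$-Lipschitz, uniformly in $s$. The weights of these terms sum to $1/(1-\beta)$. The total weight on $z_j$ for $j>t$, including its appearances in the $w_i$, is $\beta^{j-t}(P_{t+1,j+1}+\sum_{t<i\le j}P_{t+1,i}\pi_i)=\beta^{j-t}$. The bounds on $\Phi$ follow, and taking maxima gives those on $H_t$.

\medskip

(Fact 4) A contract $z\in Z$ is feasible if and only if $H_t(z)=0$ for all $t$. Also, $H_t(z)=0$ implies $G_t(0)=0$.

Indeed, \eqref{eq:bellman} gives $(1-p_t)H_t(z)\le G_t(0)\le H_t(z)$, and \eqref{eq:H} gives $H_t(z)\ge\beta G_{t+1}(0)$. By Lemma~\ref{lem:reduce}, feasibility means $G_1(0)=0$.

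\medskip

(Fact 5) Every feasible contract satisfies, for all $t$ and $\pi\in[0,1]$,
\begin{equation}\label{eq:euler}
\pi m(e_{t+1})+(1-\pi)m(c_{t+1})-m(c_t)\le2\sqrt{MD_{t+1}(\pi)}.
\end{equation}

Call the left side $X$. Carrying wealth $a$ into period $t+1$, choosing effort $\pi$, and saving nothing further shows that $0=H_t(z)\ge\beta[Xa-Ma^2-D_{t+1}(\pi)]$. If $X>0$, take $a=X/(2M)$.

\medskip

(Fact 6) The cost $B$ is strictly convex on $Z$, and $0\le\partial B/\partial z_j\le C\beta^{j-1}$.

This follows from the strict convexity of $\varphi$ and from
\[
\frac{\partial B}{\partial z_j}=\beta^{j-1}\Big[P_{j+1}(p)\varphi'(z_j)+\sum_{t\le j}P_t(p)p_t\,\varphi'(w_t(z)+k_t)\Big].
\]

\section{Proofs for Sections \ref{sec:model} and \ref{sec:constant}}

\subsection{Proof of Lemma \ref{lem:reduce}}\label{app:reduce}

Let $V_t$ be the obedient payoff of an agent who enters period $t$ unemployed. Each period is reached with positive probability and $p_t$ is interior, so (IC) requires
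\begin{equation}\label{eq:foc}
u(e_t)/(1-\beta)-z_t-\beta V_{t+1}=v'(p_t).
\end{equation}
Then $V_t=z_t+d_t+\beta V_{t+1}$. Since $V_t$ is bounded, $V_t=\sum_{j\ge0}\beta^j(z_{t+j}+d_{t+j})$. Substituting this into \eqref{eq:foc} gives \eqref{eq:e}.

Conversely, under \eqref{eq:e} this series satisfies \eqref{eq:foc}, so for every $\pi\in[0,1]$,
\[
\pi u(e_t)/(1-\beta)+(1-\pi)(z_t+\beta V_{t+1})-v(\pi)=V_t-D_t(\pi).
\]
Summing with the weights $\beta^{t-1}P_t(\pi)$ gives $U(\pi,0)=V_1-L_\pi$ for every effort plan. Thus (PK) is equivalent to $w_1(z)=w$, and (IC) is equivalent to $S_\pi\le L_\pi$ for all $\pi$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:constant}}\label{app:constant}

I prove a slightly more general statement, which is used again for Theorem~\ref{thm:alg}.

\begin{lemma}[Margin lemma]\label{lem:margin}
There is a constant $C_0\ge K$ with the following property. If $z\in Z$ has $z_j=y$ for all $j>t$, then $H_t(y+\kappa,z)=0$ whenever $0\le\kappa\le\rho_{t+1}/C_0$ and $y+\kappa\le\zh$.
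\end{lemma}

\emph{Proof.} Let $c:=\varphi(y)$ and $c^+:=\varphi(y+\kappa)$. For $j>t$, \eqref{eq:e} gives $e_j>c$. Concavity gives $W_j(a)\le m(e_j)a$ and $u(c+a-\beta a')-y\le m(c)(a-\beta a')$. Backward induction on the truncated values therefore yields $G_j(a)\le m(c)a$ for all $j>t$. One more application of \eqref{eq:bellman} gives
\[
G_{t+1}(a)\le\max_\pi\{(m(c)-\pi\omega)a-D_{t+1}(\pi)\},\qquad\omega:=m(c)-m(e_{t+1})\ge\mu k_{t+1}/\bar m.
\]
For $\beta a\le c^+-\cl$, we have $u(c^+-\beta a)-u(c^+)\le-\beta a\,m(c^+)-\mu\beta^2a^2/2$. Put $\sigma:=m(c)-m(c^+)\le C\kappa$. The maximand in \eqref{eq:H} is then at most
\[
\beta\max_\pi\{(\sigma-\pi\omega)a-\mu\beta a^2/2-D_{t+1}(\pi)\}.
\]
This is nonpositive for all $a\ge0$ if $\sigma\le\pi\omega+\sqrt{2\mu\beta D_{t+1}(\pi)}$ for all $\pi$. It suffices that $\sigma\le\min\{\omega,\sqrt{2\mu\beta}\}\,\rho_{t+1}$, which holds when $C_0$ is large. \hfill$\square$

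\medskip

The same induction with a fixed effort plan gives $G^\pi_1(a)\le m(\varphi(w))a$ at $z^\circ$, so $S_\pi(z^\circ)=0$. Next, $z^\kappa\in Z$ because $w_1(z^\kappa)=w$ and $\kappa\le1/K$. Lemma~\ref{lem:margin} gives $H_t(z^\kappa)=0$ for every $t$, and Fact 4 gives feasibility. \hfill$\square$

\section{Proofs for Section \ref{sec:main}}

\subsection{Proof of Theorem \ref{thm:convex}}\label{app:convex}

Let $g(y):=m(\varphi(y))$ be marginal utility as a function of utility. With $\tau$ and $m$ evaluated at $\varphi(y)$,
\[
g'=-1/\tau,\qquad g''=\tau'/(m\tau^2).
\]
Let $r(m):=\tau'/m$, viewed as a function of $m\in(0,\bar m]$, so that $g''=r(g)(g')^2$. Assumption~\ref{ass} says that either $r\equiv0$, or $r>0$ and $h:=1/r$ is concave. Steps 1 to 4 show that (a) implies (b). Step 5 completes the equivalence, and Step 6 applies it to \eqref{eq:problem}.

\emph{Step 1: the dual problem.} Let $n<\infty$. Call an adapted process $y$ with values in the range of $u$ on $[\cl,\infty)$ an \emph{Euler process} if $g(y_t)\ge\E_tg(y_{t+1})$ for all $t<n$. I claim that
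\begin{equation}\label{eq:dual}
J(z)=\min_{y\text{ Euler}}\ \E\sum_{t\le n}\beta^{t-1}F(y_t,z_t),\qquad F(y,z):=y+g(y)[\varphi(z)-\varphi(y)].
\end{equation}
For any feasible consumption process $x$ and any Euler process $y$, concavity gives
\[
u(x_t)\le y_t+g(y_t)[x_t-\varphi(y_t)]=F(y_t,z_t)+g(y_t)(a_t-\beta a_{t+1}).
\]
The expected discounted sum of the last terms is
\begin{equation}\label{eq:slack}
\sum_{t<n}\beta^t\,\E\big[a_{t+1}(\E_tg(y_{t+1})-g(y_t))\big]-\beta^n\,\E[g(y_n)a_{n+1}]\le0.
\end{equation}
This proves ``$\le$'' in \eqref{eq:dual}.

For equality, discard nodes of probability zero and take an optimal $x$, which exists by compactness. It has $a_{n+1}=0$. It satisfies $m(x_t)\ge\E_tm(x_{t+1})$: this is trivial if $x_t=\cl$, and otherwise the agent could save slightly more for one period.

I show by backward induction that $a_t>0$ implies $x_t>\cl$, and that $a_{t+1}>0$ implies equality in the Euler inequality. If $a_{t+1}=0$, then $x_t=I_t+a_t$, and the claim is clear. If $a_{t+1}>0$, then $x_{t+1}>\cl$ at every successor, so saving slightly less is feasible. Hence $m(x_t)\le\E_tm(x_{t+1})<\bar m$, which gives both equality and $x_t>\cl$. Thus $y=u(x)$ is an Euler process for which the concavity bound is tight and \eqref{eq:slack} is zero.

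\emph{Step 2: $F$ is jointly convex.} First, $\tau$ is concave. This is clear if $r\equiv0$. Otherwise $h$ is positive and concave on $(0,\bar m]$, so $h(m)/m=1/\tau'$ is nonincreasing in $m$. Hence $\tau'$ is nonincreasing in consumption.

With $x=\varphi(y)$ and $c=\varphi(z)$, differentiation gives
\[
F_{yy}=\frac{\tau(x)+\tau'(x)(c-x)}{m(x)\tau(x)^2},\qquad F_{yz}=-\frac1{\tau(x)m(c)},\qquad F_{zz}=\frac{m(x)}{\tau(c)m(c)^2}>0.
\]
The determinant of the Hessian is
\[
\frac{\tau(x)+\tau'(x)(c-x)-\tau(c)}{\tau(x)^2\,\tau(c)\,m(c)^2},
\]
which is nonnegative because $\tau$ is concave.

\emph{Step 3: the Euler processes form a convex set.} For a random variable $Y$ on a finite probability space, let $Q(Y):=g^{-1}(\E g(Y))$. Since $g$ is decreasing, the Euler inequality at a node reads $y_t\le Q(y_{t+1})$, with the expectation taken over its successors. It suffices to show that $Q$ is concave.

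Differentiate $g(Q(Y+\lambda X))=\E g(Y+\lambda X)$ twice at $\lambda=0$. With $\tilde m:=g(Y)$ and $\tilde n:=g'(Y)X$, this gives $g'(Q)Q'=\E\tilde n$ and
\begin{equation}\label{eq:Q}
g'(Q)\,Q''=\E[r(\tilde m)\tilde n^2]-r(\E\tilde m)(\E\tilde n)^2.
\end{equation}
If $r\equiv0$, the right side is zero. Otherwise, the Cauchy--Schwarz and Jensen inequalities give
\[
\E\frac{\tilde n^2}{h(\tilde m)}\ge\frac{(\E\tilde n)^2}{\E h(\tilde m)}\ge\frac{(\E\tilde n)^2}{h(\E\tilde m)}.
\]
Since $g'<0$, it follows that $Q''\le0$.

\emph{Step 4: (a) implies (b).} By Steps 1 to 3, the finite-horizon value is the minimum over a fixed convex set of a function that is jointly convex in $(y,z)$. It is therefore convex in $z$.

For an infinite horizon, let $J^n$ be the value of the first $n$ periods, and let $\bar I$ bound income. Wealth satisfies $(1-\beta)a_{n+1}\le\beta^{-n}(\bar I-\cl)$. By Jensen's inequality along each path,
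\[
\beta^n\zl\ \le\ (1-\beta)(J-J^n)\ \le\ \beta^nu\big(\bar I+\beta^{-n}(\bar I-\cl)\big).
\]
Both bounds vanish because $u'(\infty)=0$. Thus $J$ is a pointwise limit of convex functions.

\emph{Step 5: (b) implies (c), and (c) implies (a).} On a two-period tree with two branches, the inequality in (c) holds exactly when zero saving is optimal. That is, it holds exactly when $J(z)-z_0-\beta[qz_1+(1-q)z_2]\le0$. Under (b), this defines a convex set.

Under (c), $Q$ is concave on every two-point space. The right side of \eqref{eq:Q} is then nonnegative for all two-point variables $\tilde m\in(0,\bar m)$ and $\tilde n\in\mathbb R$. Taking $\tilde m$ constant and $\E\tilde n=0$ shows that $r\ge0$.

Suppose that $r(m_0)=0$ for some $m_0\in(0,\bar m)$. Let $(\tilde m,\tilde n)$ equal $(m_0,1)$ or $(m_1,0)$. Then $r\le0$ strictly between $m_0$ and $m_1$. Since $m_1$ is arbitrary, $r\equiv0$. If instead $r>0$ on $(0,\bar m)$, take $\tilde n=h(\tilde m)$ to get $\E h(\tilde m)\le h(\E\tilde m)$. So $h$ is concave on $(0,\bar m)$. It is therefore bounded above, and continuity gives $r(\bar m)>0$ as well. This proves (a).

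\emph{Step 6: the principal's problem.} An effort plan $\pi$ defines a tree of employment histories. By \eqref{eq:e}, the utility of income at each node is affine in $z\in Z$. The function $S_\pi$ is $J$ on this tree minus an affine function, so it is convex. By Lemma~\ref{lem:reduce}, the feasible set is convex.

The feasible set contains $z^\circ$. It is compact in the product topology by Facts 3 and 4. The cost is continuous and strictly convex by Fact 6, so it has a unique minimizer. \hfill$\square$

\medskip

The argument of Step 6, applied to trees that start with the income $\varphi(y)$, shows that $H_t(y,z)$ is a supremum of convex functions. It is therefore jointly convex in $(y,z)$.

\subsection{Proof of Theorem \ref{thm:decline}}\label{app:decline}

Let $z$ be the optimal contract.

\emph{Step 1: part (i).} Let $b_t:=u(e_t)-z_t$. By \eqref{eq:e},
\[
b_t=\beta[u(e_{t+1})-z_t]+k_t-\beta k_{t+1}.
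\]
Since $p_{t+1}\le p_t$, we have $k_t-\beta k_{t+1}=(1-\beta)[v'(p_t)-\beta v'(p_{t+1})+\beta d_{t+1}]>0$. Inequality \eqref{eq:euler} at $\pi=p_{t+1}$ implies $c_t\le\max\{e_{t+1},c_{t+1}\}$. Hence $b_t>\beta\min\{0,b_{t+1}\}$. As $b$ is bounded, taking infima gives $\inf_tb_t\ge0$. The strict inequality then gives $b_t>0$.

\emph{Step 2: moving utility to an earlier period.} Suppose that $c_t\le c_{t+1}$ and $c_{t+1}>\cl$. Obtain $z(\epsilon)$ from $z$ by raising $z_t$ by $\beta\epsilon$ and lowering $z_{t+1}$ by $\epsilon$. This lowers $w_{t+1}$ by $(1-\beta)\epsilon$ and leaves every other $w_j$ unchanged. By Step 1, $z(\epsilon)\in Z$ for small $\epsilon\ge0$. The derivative of its cost at zero is
\begin{equation}\label{eq:costfall}
\beta^tP_{t+1}(p)\big[\varphi'(z_t)-p_{t+1}\varphi'(u(e_{t+1}))-(1-p_{t+1})\varphi'(z_{t+1})\big]<0,
\end{equation}
because $c_t\le c_{t+1}<e_{t+1}$.

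Fix an effort plan $\pi$. By Fact 1, $S_\pi(z(\epsilon))$ is a maximum over $a_2,\dots,a_{t+2}\ge0$. The maximand is the discounted gain from saving through period $t+1$, plus $\beta^{t+1}P_{t+2}(\pi)G^\pi_{t+2}(a_{t+2})$. The last term does not depend on $\epsilon$. For each $\epsilon$, select a maximizer with $a_j\le(j-1)\Delta$.

I use the envelope theorem of Milgrom and Segal (2002, Theorem 2). It states that if a maximand is differentiable in a parameter with a uniformly bounded derivative, then the change in the value is the integral of that derivative along any selection of maximizers. Here the derivative is $\beta^tP_{t+1}(\pi)\,\Theta$, where
\[
\Theta=\frac{m(x_t)}{m(c_t)}-\pi_{t+1}\frac{m(x^e)}{m(e_{t+1})}-(1-\pi_{t+1})\frac{m(x_{t+1})}{m(c_{t+1})},\qquad x^e:=e_{t+1}+(1-\beta)a_{t+1},
\]
and all payments are those of $z(\epsilon)$. Assume $P_{t+1}(\pi)>0$, since otherwise $S_\pi$ does not change.

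If $a_{t+1}=0$, then $x_t\ge c_t$, $x^e=e_{t+1}$, and $x_{t+1}\le c_{t+1}$, so $\Theta\le0$. If $a_{t+1}>0$, its first-order condition is $m(x_t)=\pi_{t+1}m(x^e)+(1-\pi_{t+1})m(x_{t+1})$. In that case,
\begin{equation}\label{eq:theta}
\begin{aligned}
\Theta={}&\pi_{t+1}\,m(x^e)\Big[\frac1{m(c_t)}-\frac1{m(e_{t+1})}\Big]\\
&+(1-\pi_{t+1})\,m(x_{t+1})\Big[\frac1{m(c_t)}-\frac1{m(c_{t+1})}\Big].
\end{aligned}
\end{equation}

\emph{Step 3: benefits never rise.} If $c_t<c_{t+1}$, both brackets in \eqref{eq:theta} are negative for small $\epsilon$, and they do not depend on $\pi$. Hence $S_\pi(z(\epsilon))\le S_\pi(z)\le L_\pi$ for every $\pi$. By \eqref{eq:costfall}, $z(\epsilon)$ is a cheaper feasible contract, a contradiction.

\emph{Step 4: when benefits fall strictly.} If $c_t=\cl$, Step 3 forces $c_{t+1}=c_t$. If $d_{t+1}=0$, then \eqref{eq:euler} at $\pi=0$ gives $c_{t+1}\ge c_t$, and again equality holds.

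It remains to rule out $c_t=c_{t+1}>\cl$ with $d_{t+1}>0$. In this case, for small $\epsilon$, the first bracket in \eqref{eq:theta} is negative and bounded away from zero, while the second is $O(\epsilon)$. Also $m(x^e)\ge m(\ch+t\Delta)$ and $m(x_{t+1})\le\bar m$. So there are numbers $A_1,A_2>0$, independent of $\pi$ and $\epsilon$, such that
\[
\Theta\le\max\{0,\ A_2\epsilon-A_1\pi_{t+1}\}.
\]
Choose $\hat\pi>0$ with $D_{t+1}\ge d_{t+1}/2$ on $[0,\hat\pi]$, and let $\epsilon\le A_1\hat\pi/A_2$. Integrating, and using $L_\pi\ge\beta^tP_{t+1}(\pi)D_{t+1}(\pi_{t+1})$, gives
\[
S_\pi(z(\epsilon))\le L_\pi+A_2\epsilon^2\beta^tP_{t+1}(\pi)\mathbf 1\{\pi_{t+1}<\hat\pi\}\le(1+\theta)L_\pi,\qquad\theta:=\frac{2A_2\epsilon^2}{d_{t+1}}.
\]
For $\epsilon$ small enough that $\theta<1$, let $z':=(1-\theta)z(\epsilon)+\theta z^\circ$. Theorem~\ref{thm:convex} and Proposition~\ref{prop:constant} give $S_\pi(z')\le(1-\theta)(1+\theta)L_\pi\le L_\pi$, so $z'$ is feasible. Its cost is $B(z(\epsilon))+O(\epsilon^2)$, which is below $B(z)$ for small $\epsilon$ by \eqref{eq:costfall}. This contradiction proves part (ii).

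\emph{Step 5: part (iii).} Both $v'(p_t)$ and $d_t=\max_\pi\{\pi v'(p_t)-v(\pi)\}$ are nonincreasing in $t$, and hence so is $k_t$. Also, $w_t-w_{t+1}=(1-\beta)\sum_{j\ge0}\beta^j(z_{t+j}-z_{t+j+1})$. The claim follows from \eqref{eq:e} and part (ii). \hfill$\square$

\subsection{Proof of Proposition \ref{prop:gain}}\label{app:gain}

For the upper bound, evaluate \eqref{eq:euler} at the optimal contract and at the $\pi$ that attains $\rho$. This gives $m(c_{t+1})-m(c_t)\le C\rho$. By Theorem~\ref{thm:decline}, $0\le z_t^*-z_{t+1}^*\le C\rho$. Since $w$ is a weighted average of the $z_t^*$, we have $w-z_t^*\le z_1^*-z_t^*\le C\rho(t-1)$. Fact 6 then yields
\[
B(z^\circ)-B^*\le C\rho\sum_t\beta^{t-1}(t-1)\le C\rho.
\]

For the lower bound, write $p$ and $k$ for the constant values of $p_t$ and $k_t$. Direct calculation gives
\[
\frac{d}{d\kappa}B(z^\kappa)\Big|_{\kappa=0}=-\frac{\beta p(1-p)}{1-\beta(1-p)}\,[\varphi'(w+k)-\varphi'(w)].
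\]
There is thus a constant $C'\ge C_0$ with $B(z^\kappa)\le B(z^\circ)-\kappa/C'+C'\kappa^2$ for $0\le\kappa\le1/K$. Take $\kappa=\rho/(2C'^2)$. Then $z^\kappa$ is feasible by Proposition~\ref{prop:constant} and saves at least $\rho/(4C'^3)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:alg}}\label{app:alg}

Step 1 turns a nearly feasible contract into a feasible one. Step 2 finds nearly optimal deviations. Step 3 uses them to find a cheap, nearly feasible contract, and Step 4 combines the pieces.

Fix $\theta\in(0,1)$. Let $T:=\lceil C_1/(\theta\rho_0)^2\rceil$ and $\delta:=1/T$, where $C_1$ is a sufficiently large constant. The constants $C$ below do not depend on $C_1$.

\emph{Step 1: rounding.} Let $\theta_t:=\min\{1,\theta+t\delta\}$. For $z\in Z$, define $z'=R(z)$ by $z_t':=(1-\theta_t)z_t+\theta_tw$ for $t\ge2$, with $z_1'$ chosen so that $w_1(z')=w$. Note that $z_t'=w$ for $t\ge T$.

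\begin{lemma}[Rounding lemma]\label{lem:round}
Suppose that $z\in Z$ and $H_t(z)\le\delta$ for all $t$. Then $R(z)$ is feasible, satisfies every inequality defining $Z$ with slack at least $\delta$, and costs at most $B(z)+C\theta$.
\end{lemma}

\emph{Proof.} Compare $z'$ with the uniform mixture $z^{(t)}:=(1-\theta_t)z+\theta_tz^\circ\in Z$. Since $0\le\theta_j-\theta_t\le(j-t)\delta$ for $j\ge t$,
\begin{equation}\label{eq:close}
|z'-z^{(t)}|_t\le C\delta\quad\text{for all }t.
\end{equation}
For $t=1$, this also uses $w_1(z')=w_1(z^{(1)})$, which bounds the difference in the first coordinate by the discounted sum of the other differences.

The mixture $z^{(t)}$ satisfies the date-$t$ inequalities defining $Z$ with slack at least $\theta/K$. By \eqref{eq:close}, $z'$ satisfies them with slack at least $\theta/K-C\delta\ge\delta$. Also $|z'-z|_1\le C\theta$, so Fact 6 gives the cost bound.

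Let $\kappa:=\rho_0/C_0$ and $y_t:=z^{(t)}_t+\theta_t\kappa$. The pair $(y_t,z^{(t)})$ is a convex combination of $(z_t,z)$ and $(w+\kappa,z^\circ)$. By Lemma~\ref{lem:margin}, $H_t(w+\kappa,z^\circ)=0$. Joint convexity gives $H_t(y_t,z^{(t)})\le\delta$. By Fact 3 and \eqref{eq:close},
\begin{equation}\label{eq:near}
H_t(y_t,z')\le C\delta,\qquad y_t-z_t'\ge\theta\kappa-C\delta\ge\theta\kappa/2.
\end{equation}

I now show by backward induction that $H_t(z')=0$. For $t\ge T$, this is Lemma~\ref{lem:margin}. Suppose that $H_{t+1}(z')=0$, so that $G_{t+1}(0)=0$ at $z'$. Let $c:=\varphi(z'_t)$ and $c^+:=\varphi(y_t)$. Let $f(a)$ and $f^+(a)$ be the maximands in \eqref{eq:H} for these two current benefits, with continuation $z'$.

By Fact 2, $f^+(a)+Ma^2$ is convex. It is zero at $a=0$, and by \eqref{eq:near} it is at most $C\delta$ at $a=\sqrt\delta$. Hence $f^+(a)\le C\sqrt\delta\,a$ on $[0,\sqrt\delta]$. For $a\ge\sqrt\delta$, the same bound follows directly from $f^+\le C\delta$.

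On the other hand, for $\beta a\le c-\cl$,
\[
f^+(a)-f(a)=\int_0^{\beta a}[m(c-s)-m(c^+-s)]\,ds\ \ge\ \beta\mu(c^+-c)\,a\ \ge\ \frac{\theta\rho_0}{C}\,a.
\]
Since $\sqrt\delta\le\theta\rho_0/\sqrt{C_1}$, it follows that $f\le0$ on this range when $C_1$ is large. The range contains a maximizer of $f$, so $H_t(z')=0$. Fact 4 gives feasibility. \hfill$\square$

\medskip

\emph{Step 2: finding a deviation.} Given $z\in Z$ with $z_j=w$ for $j>T$, a date $t$, and $\nu\in(0,1)$, I construct a $t$-plan with $\Phi(z)\ge H_t(z)-\nu$.

Consider $t$-plans with $(\pi_j,a_j)=(p_j,0)$ for $j>t+n$ and with all wealth levels multiples of a mesh $\zeta$. Imposing the first restriction on an optimal $t$-plan loses at most $\bar m\Delta\sum_{i>n}i\beta^i$. This is because $\gamma_j\le\bar ma_j$, and setting $a_{t+n+1}=0$ can only raise $\gamma_{t+n}$. Rounding wealth down to the grid loses at most another $\bar m\zeta/(1-\beta)$. Both losses are below $\nu/2$ for some $n$ and $1/\zeta$ that are polynomial in $K$ and $1/\nu$.

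Backward induction finds the best restricted plan. There are $n$ periods, each with at most $1+n\Delta/\zeta$ wealth levels. At each one, first maximize over next period's grid, which does not involve $\pi$, and then solve the scalar problem for $\pi$. The payoff of the resulting plan is a finite sum, so its gradient in $(z_1,\dots,z_T)$ is also computable in polynomially many operations.

\emph{Step 3: the outer loop.} Identify a vector in $\mathbb R^T$ with the sequence that equals $w$ after date $T$. Let $\mathcal A$ be the hyperplane $\{z\in\mathbb R^T:w_1(z)=w\}$. Set $\nu:=(\delta/C_2)^2$ for a large constant $C_2$. Start at $z^\circ$. At the current point $z\in\mathcal A$, choose a direction $\xi$ as follows.
\begin{enumerate}
\item[(i)] If $z$ violates an inequality defining $Z$, write it as $\ell(z)\le0$ and let $\xi:=\nabla\ell$.
\item[(ii)] Otherwise, run Step 2 for each $t\le T$. If some resulting plan has $\Phi(z)>\delta/2$, let $\xi:=\nabla\Phi(z)$.
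\item[(iii)] Otherwise, record $z$ and let $\xi:=\nabla B(z)$.
\end{enumerate}
By Facts 3 and 6, the Euclidean norm of $\xi$ is at most a constant $C_3$. Replace $z$ with the orthogonal projection of $z-\delta\xi/(4C_3^2)$ on $\mathcal A$. Stop after $\lceil16C_3^2T(\zh-\zl)^2/\delta^2\rceil+1$ iterations.

To analyze the loop, let $z^R:=R(z^*)\in\mathcal A$. By Lemma~\ref{lem:round}, it is feasible and costs at most $B^*+C\theta$. In case (i), the slack of $z^R$ gives $\xi\cdot(z-z^R)\ge\delta$. In case (ii), convexity of $H_t$, the equality $H_t(z^R)=0$, and Fact 3 give, for $\lambda\in(0,1]$,
\begin{align*}
(1-\lambda)H_t(z)&\ge H_t(z+\lambda(z^R-z))\ge\Phi(z+\lambda(z^R-z))\\
&\ge H_t(z)-\nu+\lambda\,\xi\cdot(z^R-z)-C\lambda^2.
\end{align*}
Taking $\lambda=\sqrt\nu$ yields $\xi\cdot(z-z^R)\ge\delta/2-(1+C)\sqrt\nu\ge\delta/4$.

Any iteration with $\xi\cdot(z-z^R)\ge\delta/4$ lowers the squared distance to $z^R$ by at least $\delta^2/(16C_3^2)$. The initial squared distance is at most $T(\zh-\zl)^2$. So some iteration has $\xi\cdot(z-z^R)<\delta/4$, and it must be of type (iii). By convexity of $B$, the point recorded there costs at most $B(z^R)+\delta/4$.

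\emph{Step 4: the output.} Let $\hat z$ be the cheapest recorded point. Comparing costs requires only finite sums, since recorded points agree after $T$. We have $H_t(\hat z)\le\delta/2+\nu\le\delta$ for $t\le T$, and $H_t(\hat z)=0$ for $t>T$ by Lemma~\ref{lem:margin}. The algorithm outputs $z:=R(\hat z)$. By Lemma~\ref{lem:round}, it is feasible and costs at most $B^*+C\theta$. Choose $\theta:=\varepsilon/C$. Every count above is then polynomial in $K$, $1/\rho_0$, and $1/\varepsilon$.

The midpoint of $z$ and $z^*$ is feasible, so it costs at least $B^*$. Since $\varphi''\ge1/C$,
\[
B^*\le\frac{B(z)+B^*}2-\frac1C\sum_t\beta^{t-1}P_{t+1}(p)(z_t-z_t^*)^2,
\]
which gives the bound on the distance to $z^*$.

Finally, let the target be a constant $p$, and drop the subscripts on $D_t$ and $\rho_t$. Set $s:=\min\{p,\varepsilon/(2C)\}$, with $C$ as in Proposition~\ref{prop:gain}. If $D(s)\le s^2$, then $\rho\le2s$, so $z^\circ$ costs at most $B^*+\varepsilon$ and can be returned. Otherwise $\rho\ge s$, because $D$ is nonincreasing on $[0,p]$. In that case, run the algorithm with $\rho_0=s$. \hfill$\square$

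\section{Proof for Section \ref{sec:ext}}

\subsection{Proof of Proposition \ref{prop:random}}\label{app:random}

\emph{Step 1: removing the draws.} Take a general contract that satisfies (PK) and (IC). At each employment history, replace the utility of consumption with its mean over the draws. Under any deterministic effort plan, search outcomes are independent of past draws given the employment history. The conditional law of the draws is therefore the same for all such plans. The replacement leaves every zero-savings payoff of these plans unchanged, and it weakly lowers the cost because $\varphi$ is convex.

Fix a deterministic effort plan and a finite horizon. Let $y$ attain \eqref{eq:dual} on the tree that includes the draws, and let $\bar y$ be its mean given the employment history. I claim that $\bar y$ is an Euler process on the tree without draws. Since $g$ is convex, averaging $y_{t+1}$ over the date-$(t+1)$ draw preserves the Euler inequality at date $t$. Since $Q$ is concave, averaging both sides of $y_t\le Q(y_{t+1})$ over the earlier draws preserves it as well.

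By convexity of $F$, the bound in \eqref{eq:dual} at $\bar y$ and the averaged contract is at most the value under the original contract. Letting the horizon grow, as in Step 4 of Appendix~\ref{app:convex}, shows that averaging does not raise the plan's payoff under optimal saving. The averaged contract thus satisfies (IC).

\emph{Step 2: removing dependence on tenure.} Let $(e_{t,j})_{j\ge0}$ be consumption after finding a job in period $t$. Replace it with the constant $e_t$ that gives the same discounted utility, which weakly lowers the cost. For $s\ge0$, the function $y\mapsto u(\varphi(y)+s)$ has derivative $\exp(-\int_{\varphi(y)}^{\varphi(y)+s}dc/\tau(c))$. This is nondecreasing in $y$ because $\tau$ is nondecreasing, so the function is convex. Jensen's inequality gives
\[
\frac{u(e_t+(1-\beta)a)}{1-\beta}\le\sum_{j\ge0}\beta^ju(e_{t,j}+(1-\beta)a)\qquad\text{for all }a\ge0.
\]
The right side was attainable before the replacement, and equality holds at $a=0$. Hence (PK) and (IC) still hold. The resulting contract is feasible in \eqref{eq:problem}, so the original contract costs at least $B^*$. \hfill$\square$

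\end{document}
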